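\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bV}{\mathbf V}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fa}{\mathfrak a}
\newcommand{\pr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\SL}{SL}
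\DeclareMathOperator{\End}{End}

\begin{document}
\title{The distribution of Selmer ranks in mod 2 level raising families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the distribution of Selmer ranks, ordered by level, for modular abelian varieties obtained by level raising mod 2 at primes with Frobenius of order two. When all new signs are $+1$, the rank is distributed as the corank of a random symmetric matrix over the residue field, shifted by one if the residual image is non-solvable. For an elliptic curve it is zero at $41.9\%$ of the levels. At these levels we compute the Selmer rank of every level raised variety, and show that it follows the Poonen--Rains law as the signs vary.
\end{abstract}
\maketitle

\section{Introduction}

Let $E/\Q$ be an elliptic curve of conductor $N$ with surjective mod 2 representation. Let $\cP$ be the set of primes $q\nmid 2N$ whose Frobenius has order 2 on $E[2]$, and let $\cQ$ be the set of squarefree products of such primes. Under mild assumptions, Le Hung and Li \cite[Theorem 1.1]{LL} proved that every $Q\in\cQ$, together with any choice of signs at the primes $q\mid Q$, is realized by a newform of level $NQ$ congruent to $E$ modulo a prime above 2. The associated abelian variety $A$ has a Selmer group $\Sel(A)$ at that prime. They asked how $\dim\Sel(A)$ is distributed. Using varieties whose signs at $Q$ are all $+1$, which we call \emph{split}, they showed that every value occurs infinitely often \cite[Theorem 1.4]{LL}.

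Their construction chooses each prime in terms of the previous ones, so it says nothing about a typical level. We find the exact densities. Two laws appear. For a power $\kappa$ of 2 and $r\ge0$, put
\[
\pi_\kappa(r)=\prod_{i\ge1}(1+\kappa^{-i})^{-1}\prod_{i=1}^r(\kappa^i-1)^{-1},\qquad \pi^*(r)=2^{r-1}\pi_2(r).
\]
The first is the limiting law of the corank of a random symmetric matrix over $\F_\kappa$. The second is the Poonen--Rains law \cite{PR12} for 2-Selmer groups. Write $\cQ(X)=\cQ\cap[1,X]$.

\begin{theorem}\label{thm:split}
Let $E$ satisfy Assumption \ref{ass}. All split varieties obtained from $E$ by level raising at $Q$ have the same Selmer rank $r(Q)$, and for every $r\ge0$,
\[
\lim_{X\to\infty}\frac{\#\{Q\in\cQ(X):r(Q)=r\}}{\#\cQ(X)}=\pi_2(r).
\]
\end{theorem}

The ranks $0,1,2,3$ thus have densities about $0.419$, $0.419$, $0.140$, $0.020$. Rank zero is twice as frequent as the Poonen--Rains law predicts, and the average of $2^{r(Q)}$ turns out to be 2 instead of 3. If $r(Q)=0$, then every split $A$ has finite Mordell--Weil group.

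At a prime with sign $-1$, the local condition is not determined by the local residual representation. We show that it is nevertheless determined \emph{globally} when $r(Q)=0$. The Poonen--Rains law then reappears.

\begin{theorem}\label{thm:signs}
Let $E$ satisfy Assumption \ref{ass}, and let $\cQ_0=\{Q\in\cQ:r(Q)=0\}$. Let $Q\in\cQ_0$ and let $J$ be a set of primes dividing $Q$. All varieties obtained by level raising at $Q$ with sign $-1$ exactly at $J$ have the same Selmer rank $r(Q,J)$, and $r(Q,J)\equiv\#J\pmod2$. For every $r\ge0$,
\[
\lim_{X\to\infty}\frac1{\#\cQ_0(X)}\sum_{Q\in\cQ_0(X)}\frac{\#\{J:r(Q,J)=r\}}{2^{\omega(Q)}}=\pi^*(r).
\]
\end{theorem}

Theorem \ref{thm:split} is the case $\kappa=2$ of a result about newforms with any residue field. The definitions are in Section \ref{sec:def}.

\begin{theorem}\label{thm:general}
Let $f$ be a weight 2 newform and $\lambda\mid2$ a prime satisfying Assumption \ref{ass}, with residue field $\F_\kappa$. Put $\delta=0$ if the residual image is dihedral, and $\delta=1$ if it is non-solvable. All split varieties obtained by level raising at $Q$ have the same Selmer rank $r(Q)\ge\delta$. For every $r\ge 0$, the set of $Q$ with $r(Q)=\delta+r$ has natural density $\pi_\kappa(r)$ in $\cQ$. For every $n\ge0$,
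\[
\lim_{X\to\infty}\frac1{\#\cQ(X)}\sum_{Q\in\cQ(X)}\kappa^{n(r(Q)-\delta)}=\prod_{i=0}^{n-1}(1+\kappa^i).
\]
\end{theorem}

\begin{remark}
For non-solvable image, every positive Selmer rank has positive density and rank zero never occurs. The extra Selmer class is the one found by Poonen and Stoll \cite{PS}, in the form studied in \cite{PR11}.
\end{remark}

\begin{remark}
We do not treat level raising primes with trivial Frobenius, nor mixed signs when $r(Q)>0$. The number $r(Q)$ is defined by Galois cohomology, and no proof below uses the existence of level raised forms. For their existence see \cite{LL} in the case of elliptic curves, and the lifting theorems of \cite{KW,Ki,EGPZ} in the non-solvable case.
\end{remark}

\begin{remark}
For quadratic twists, the analogue of \cite[Theorem 1.4]{LL} is due to Mazur and Rubin \cite{MR}. Distributions of Selmer ranks of twists were found by Heath-Brown \cite{HB}, Kane \cite{Ka}, Klagsbrun--Mazur--Rubin \cite{KMR} and Smith \cite{Sm}; see \cite{BM,BFM,Sh} for further results on abelian varieties. The law $\pi_2$ is familiar from the negative Pell equation \cite{FK10}. For level raising modulo $p\ge5$, Ray \cite{Ray} gave a lower bound for the number of forms whose Selmer rank is unchanged. Uttenthal \cite{Ut} computed a density for one added prime, for the deformation Selmer group of an even representation.
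\end{remark}

The strategy is as follows. Poitou--Tate duality describes the Selmer group by a symmetric matrix of linking numbers $\ell(q,q')$ between the primes dividing $Q$. We compute moments by the character sum method of Heath-Brown \cite{HB} and Fouvry--Kl\"uners \cite{FK07}, which Smith \cite{Sm} extended to general Galois modules. Three points are particular to level raising mod 2.
\begin{enumerate}
\item The diagonal entry $\ell(q,q)$ is a spin, and bilinear estimates do not control it. A quadratic form of the kind introduced by Zarhin \cite{Za} expresses it through the Hecke eigenvalue $a_q$ modulo 4. It cannot be removed by a linear change (Lemma \ref{lem:g0}), which is why the law is symmetric and not alternating.
\item The Hecke field of $A$ may be highly ramified at 2. We construct an invariant quadratic form on its Tate module modulo successive powers of a uniformizer, and show that every obstruction lies in the Selmer group of the split varieties. This is close in spirit to Dummigan's comparison of mod 2 deformations with 2-Selmer classes \cite{Du}. It determines the local conditions at primes with sign $-1$ (Proposition \ref{prop:rigid}).
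\item These local conditions depend on a global class $h$, which must be made one of the variables in the moment computation.
\end{enumerate}

Section \ref{sec:def} contains definitions and an example. Sections \ref{sec:local}--\ref{sec:signs} determine the local conditions. Sections \ref{sec:link}--\ref{sec:mean} prove a general mean value theorem, and Section \ref{sec:dist} deduces the main results.

\section{Main definitions and an example}\label{sec:def}

Let $f$ be a weight 2 newform on $\Gamma_0(N)$ and let $\lambda\mid2$ be a prime of its Hecke field. Let $\cO$ be the completed ring of integers, $k$ its residue field, and $\kappa=\#k$. Modular abelian varieties are always chosen so that the maximal order acts. Let $A_f$ be the variety of $f$, let $T$ be its $\lambda$-adic Tate module, and put $V=T/\lambda T$. The representation $\bar\rho$ on $V$ has image $G\subseteq\SL_2(k)$ and cuts out a number field $L$.

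\begin{assumption}\label{ass}\quad
\begin{enumerate}
\item $N$ is odd and equals the Serre conductor of $\bar\rho$.
\item $\bar\rho$ is absolutely irreducible and is not induced from $\Q(i)$.
\item $\lambda$ is unramified over 2, and the traces of $\bar\rho$ generate $k$.
\item $\bar\rho$ is nontrivial on $G_{\Q_2}$ and on complex conjugation.
\end{enumerate}
\end{assumption}

For an elliptic curve of odd conductor, this is \cite[Assumption 2.1]{LL}.

\begin{remark}\label{rem:group}
By Dickson's classification, either $G$ is dihedral of order twice an odd number ($\delta=0$), or $G=\SL_2(k)$ with $\kappa\ge4$ ($\delta=1$). In both cases the involutions of $G$ are conjugate, $\F_2[G]\to\End_k(V)$ is onto, and $i\notin L$. Put
\[
Z=\ker\big(H^1(\Q,V)\to H^1(L,V)\big)=H^1(G,V).
\]
Then $\dim_kZ=\delta$. For $\SL_2(k)$ see \cite{CPS}. In the dihedral case, the normal subgroup of odd order has no invariants.
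\end{remark}

\begin{definition}
Let $\cP$ be the set of primes $q\nmid2N$ whose Frobenius has order 2 on $V$, and let $\cQ$ be the set of squarefree products of such primes. Let $g$ be a weight 2 newform on $\Gamma_0(NQ)$, with $Q\in\cQ$, and let $\lambda_A\mid2$ be a prime of its Hecke field with residue field $k_A\supseteq k$. Suppose that $a_p(g)=a_p(f)$ in $k_A$ for all $p\nmid NQ$. We then say that the variety $A$ of $g$ is \emph{obtained by level raising at $Q$}. Its \emph{sign} at $q\mid Q$ is $a_q(g)=\pm1$, and $A$ is \emph{split} if all these signs are $+1$. Its \emph{Selmer rank} is the $k_A$-dimension of its $\lambda_A$-Selmer group $\Sel(A)$.
\end{definition}

We allow $Q=1$ and $A=A_f$. Write $\cO_A$, $T_A$, $V_A$ for the analogues of $\cO$, $T$, $V$, and identify $V_A=V\otimes k_A$. The determinant gives a perfect alternating pairing $\pr{\ ,\ }:T_A\times T_A\to\cO_A(1)$. We normalize it to lift the pairing on $V$, and write $\varepsilon$ for the cyclotomic character.

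\begin{example}
The curve $E=X_0(11)$ satisfies Assumption \ref{ass} and has trivial 2-Selmer group. For $q\in\cP$, formula \eqref{eq:phi} below gives $r(q)=1$ if $4\mid\#E(\F_q)$, and $r(q)=0$ otherwise. So $r(7)=r(13)=0$ and $r(19)=1$. At $q=7$ and $q=13$, the varieties with sign $-1$ have Selmer rank one. This agrees with Cremona's tables: the curve $77b$ has sign $+1$ and rank 0, while $77a$ and $143a$ have sign $-1$ and rank 1.
\end{example}

\section{Preliminaries on local conditions}\label{sec:local}

Fix an involution $s\in G$ and a basis $e_1,e_2$ of $V$ with $se_1=e_1$, $se_2=e_1+e_2$ and $\pr{e_1,e_2}=1$. Put $W=ke_1$ and $M=L^{\langle s\rangle}$. For each $q\in\cP$, fix a place of $\overline\Q$ above $q$ whose Frobenius $\sigma$ acts as $s$, and let $\tau$ generate tame inertia there. The prime $\fq$ of $M$ below this place has norm $q$ and is inert in $L$.

For a cocycle $x$ of $G_{\Q_q}$ in $V$, the relation $\sigma\tau\sigma^{-1}=\tau^q$ forces $x(\tau)\in W$. Define
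\[
x(\tau)=a_q(x)e_1,\qquad b_q(x)=\pr{e_1,x(\sigma)}.
\]
We write $\pr{\ ,\ }_v$ for the local Tate pairing, which is symmetric and perfect.

\begin{lemma}\label{lem:coord}
The map $(a_q,b_q):H^1(\Q_q,V)\to k^2$ is an isomorphism, the unramified classes are those with $a_q=0$, and
\[
\pr{x,y}_q=a_q(x)b_q(y)+a_q(y)b_q(x).
\]
A global class $x$ defines a homomorphism $b(x)=\pr{e_1,x(\cdot)}:G_M\to k$. Its value $b_q(x)$ at $\sigma$ does not depend on the chosen place with Frobenius $s$.
\end{lemma}

\begin{proof}
The first two claims follow from inflation-restriction, as $V^s=(s-1)V=W$. The unramified line is isotropic. So is the line $b_q=0$, since it comes from $H^1(\Q_q,W)$. The pairing of $(1,0)$ with $(0,1)$ is the cup product of a ramified and the unramified quadratic character, which is nonzero. The group $G_M$ acts trivially on $V/W$, so $b(x)$ is a homomorphism. Two choices of place differ by an element centralizing $s$, and the centralizer of $s$ also acts trivially on $V/W$.
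\end{proof}

Let $\cL_v(A)\subseteq H^1(\Q_v,V_A)$ be the local Kummer image, and put $\cL_v=\cL_v(A_f)$. We use two consequences of Tate duality \cite[\S3]{BK}. The space $\cL_v(A)$ is its own annihilator. It is the image of $H^1_f(\Q_v,T_A)$, on which the cup product vanishes.

The next lemma extends \cite[Lemma 6.6]{LL}, which builds on \cite{GP}.

\begin{lemma}\label{lem:local}
Let $A$ be obtained by level raising at $Q$.
\begin{enumerate}
\item If $v\nmid Q$, then $\cL_v(A)=\cL_v\otimes k_A$.
\item If $q\mid Q$, there is a basis of $T_A$ lifting $e_1,e_2$ in which
\[
\sigma=\pm\begin{pmatrix}q&*\\0&1\end{pmatrix},\qquad \tau=\begin{pmatrix}1&n_q\\0&1\end{pmatrix},\qquad 0\ne n_q\in\lambda_A\cO_A,
\]
where $\pm$ is the sign at $q$. If the sign is $+1$, then $\cL_q(A)$ is the line $b_q=0$. If the sign is $-1$ and $2\mid n_q$, then $\cL_q(A)$ is a different line.
\end{enumerate}
\end{lemma}

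\begin{proof}
(1) At $v=\infty$ the cohomology vanishes. At an odd prime $p\nmid Q$, the conductors of $T_A[1/2]$ and $V_A$ agree, so their inertia invariants have the same dimension. Hence the component group has trivial $\lambda_A$-part, and $\cL_p(A)$ is the unramified subspace \cite[Lemma 6]{GP}.

At $v=2$ the variety has good reduction. Let $\mathcal V$ be the resulting finite flat model of $V_A$ over $\Z_2^{\rm ur}$. By Lang's theorem, $\cL_2(A)$ consists of the classes whose restriction to inertia lies in $H^1_{\rm fl}(\Z_2^{\rm ur},\mathcal V)$. If inertia has no trivial constituent on $V$, the model is unique \cite[3.3.2]{Rn}, and we are done.

Otherwise inertia acts unipotently, so all constituents of $\mathcal V$ are $\Z/2$ or $\mu_2$. Thus $A$ is ordinary at $\lambda_A$. The connected part of $\mathcal V$ is multiplicative, its generic fibre is a line $V^0$, and $H^1_{\rm fl}(\Z_2^{\rm ur},\mathcal V)$ is the image of $(\Z_2^{\rm ur})^\times\otimes V^0$. The quotient $V_A/V^0$ is unramified, with Frobenius eigenvalue $a_2(f)$. Two lines with this property would make $\bar\rho|_{G_{\Q_2}}$ scalar, hence trivial. So $V^0$ does not depend on $A$.

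(2) The matrices come from the Steinberg local representation. Let $\tilde x$ be a cocycle in $T_A$, with $\tilde x(\tau)=(x_1,x_2)$ and $\tilde x(\sigma)=(y_1,y_2)$. Evaluating it on $\sigma\tau=\tau^q\sigma$ gives $x_2=0$ and then $(\pm1-1)x_1=n_qy_2$. For sign $+1$, this says $y_2=0$. For sign $-1$, it says $x_1=-(n_q/2)y_2$. Both claims follow, since $\cL_q(A)$ is a line consisting of reductions of such cocycles.
\end{proof}

\begin{definition}
Let $H(Q)$ be the space of classes in $H^1(\Q,V)$ that lie in $\cL_v$ for all $v\nmid Q$. Put
\[
\Sel(Q)=\{x\in H(Q):b_q(x)=0\text{ for all }q\mid Q\},\qquad r(Q)=\dim_k\Sel(Q).
\]
\end{definition}

By Lemma \ref{lem:local}, $\Sel(A)=\Sel(Q)\otimes k_A$ for every split $A$. By Poitou--Tate duality, the image of $H(Q)$ in $\bigoplus_{q\mid Q}H^1(\Q_q,V)$ is its own annihilator. With $a=(a_q)_{q\mid Q}$ and $b=(b_q)_{q\mid Q}$, this gives
\begin{equation}\label{eq:PT}
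b(H(Q))=a(\Sel(Q))^\perp\subseteq k^{\omega(Q)}.
\end{equation}

\section{Quadratic forms}\label{sec:quad}

Let $A$ be obtained by level raising at $Q$. Let $\varpi$ be a uniformizer of $\cO_A$ and let $e$ be its ramification index over $\Z_2$. A \emph{refinement} is a quadratic form $\mu:T_A\to\cO_A$ with
\[
\mu(y+y')\equiv\mu(y)+\mu(y')+\pr{y,y'}\pmod2.
\]
Refinements exist: take the product of the coordinates in a symplectic basis. The case $j=0$ of the next lemma is a $k$-linear version of the self cup product formula of \cite{PR11}.

\begin{lemma}\label{lem:obs}
Let $0\le j<e$, and let $\mu$ be a refinement that is $G_\Q$-invariant modulo $\varpi^j$. There is a class $\fc\in H^1(\Q,V_A)$ with the following properties.
\begin{enumerate}
\item If $\fc=0$, then some refinement is invariant modulo $\varpi^{j+1}$.
\item If $\tilde x\in H^1(\Q_v,T_A/\varpi^{j+1})$ reduces to $x$, then $\tilde x\cup\tilde x$ has invariant $\varpi^j\pr{\fc,x}_v^2$.
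\item $\fc\in\Sel(A)$, and $b_q(\fc)=0$ for all $q\mid Q$. Hence $\fc\in\Sel(Q)\otimes k_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\varepsilon\equiv1\pmod2$, the form $y\mapsto\mu(g^{-1}y)-\mu(y)$ is additive modulo 2. As $k_A$ is perfect, there is a unique $\fc(g)\in V_A$ with
\[
\mu(g^{-1}y)-\mu(y)\equiv\varpi^j\pr{\fc(g),y}^2\pmod{\varpi^{j+1}},
\]
and $\fc$ is a cocycle. If $\fc$ is the coboundary of the reduction of $y_0\in T_A$, then $\mu+\varpi^j\pr{y_0,\cdot}^2$ is invariant modulo $\varpi^{j+1}$. This proves (1).

Apply $\mu$ to $\tilde x(gg')=\tilde x(g)+g\tilde x(g')$. Modulo $\varpi^{j+1}$, we find that the coboundary of $\mu\circ\tilde x$ is
\[
\pr{\tilde x(g),g\tilde x(g')}+\varpi^j\pr{\fc(g),gx(g')}^2.
\]
This proves (2). Taking $\tilde x\in H^1_f(\Q_v,T_A)$ shows that $\fc\in\cL_v(A)^\perp=\cL_v(A)$. For $q\mid Q$, the group $G_{\Q_q}$ acts on the first basis vector of Lemma \ref{lem:local}(2) by scalars congruent to 1 modulo 2. So $\pr{\fc(g),e_1}=0$ on $G_{\Q_q}$. This proves (3).
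\end{proof}

\begin{cor}\label{cor:Z}
We have $Z\subseteq\Sel(Q)$ for every $Q$. Moreover $Z=k\fc$ for a class $\fc$ with $\pr{x,x}_v=\pr{\fc,x}_v^2$ for all $v$ and all $x\in H^1(\Q_v,V)$.
\end{cor}

\begin{proof}
Take $A=A_f$ and $j=0$. The cocycle $\fc$ factors through $G$, so $\fc\in Z$. If $\delta=1$, then $G$ is transitive on $V\setminus0$ and $\kappa\ge4$, so it preserves no nonzero quadratic form. Hence $\fc\ne0$ in that case, and $Z=k\fc$ in both cases. Finally $\fc$ lies in every $\cL_v$, and it vanishes at every $q\in\cP$ because $H^1(\langle s\rangle,V)=0$.
\end{proof}

Fix a lift $\tilde e_1\in T$ of $e_1$. For $g\in G_M$, define $\xi(g)\in k$ by
\[
2\xi(g)\equiv\pr{\tilde e_1,g\tilde e_1}\pmod4.
\]
Then $\xi:G_M\to k$ is a homomorphism. For $q\in\cP$, put $\xi_q=\xi(\sigma)$. Computing $\det(\sigma-1)$ on $T/4T$ gives $2\xi_q\equiv q+1-a_q(f)\pmod4$, so $\xi_q$ does not depend on the chosen place.

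\begin{lemma}\label{lem:Phi}
Suppose that some refinement on $T_A$ is invariant modulo $\varpi^{e-1}$. (For $A=A_f$ this is automatic.) Then there are maps $\Phi^A_v:H^1(\Q_v,V_A)\to\cO_A/2\varpi$ such that:
\begin{enumerate}
\item $\Phi_v^A(x+y)=\Phi_v^A(x)+\Phi_v^A(y)+2\pr{x,y}_v$.
\item $\Phi_v^A$ vanishes on $\cL_v(A)$, and $\sum_v\Phi^A_v(x)=0$ for every global class $x$.
\item If $q\mid Q$, then $\Phi^A_q$ vanishes on the line $b_q=0$.
\item If $A=A_f$ and $q\in\cP$, then $\Phi^A_q(1,b)=2(b+\xi_q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $T_A\times(\cO_A/2\varpi)(1)$ the group law
\[
(y,z)(y',z')=(y+y',\,z+z'+\pr{y,y'}).
\]
The elements $(\varpi y,\varpi^2\mu(y))$ form a central subgroup, which is Galois stable by the hypothesis on $\mu$. The quotient is a central extension of $V_A$ by $(\cO_A/2\varpi)(1)$ with commutator $2\pr{\ ,\ }$. Let $\Phi^A_v$ be its connecting map, followed by the local invariant. Then (1) is the general formula for such connecting maps (\cite{Za}, \cite[\S2]{PR11}). If $x$ lifts to a cocycle $\tilde x$ in $T_A$, then $\Phi_v^A(x)$ is the invariant of $\tilde x\cup\tilde x$. Together with global reciprocity, this gives (2).

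The class $(a,0)$ at $q$ is represented by $\sigma\mapsto0$, $\tau\mapsto ae_1$. Choose a lift $y\in T_A$ of $ae_1$ fixed by $\tau$. Up to sign, $\Phi^A_q(a,0)$ is the value of the tame relation $\sigma\tau\sigma^{-1}\tau^{-q}$ on the lifts $\sigma$ and $(y,0)\tau$. This value is the central element represented by
\[
(\sigma y-qy,\ -q\pr{\sigma y,y}).
\]
In case (3), take $y$ on the stable line, so that $\sigma y=\pm qy$. We get $(0,0)$ or $(-2qy,0)$, and the latter equals $(0,-4q^2\mu(y))=(0,0)$ in the quotient. In case (4), take $y=\tilde e_1$. We get $2\xi_q$, and the formula follows from (1) and (2), since $(0,b)$ is unramified.
\end{proof}

\begin{lemma}\label{lem:g0}
There is $g_0\in G_L$ such that $\xi(g_0)\ne0$ and $x(g_0)=0$ for all $x\in H^1(\Q,V)$.
\end{lemma}

\begin{proof}
An element $g\in G_L$ acts on $T/4T$ as $1+2\Xi(g)$. Here $\Xi:G_L\to\End_k(V)$ is a $G$-equivariant homomorphism, its trace is $(\varepsilon-1)/2$, and $\xi(g)=\pr{e_1,\Xi(g)e_1}$. Since $i\notin L$, we can choose $g$ such that $\Xi(g)$ has trace 1.

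Choose $\gamma\in G$ of odd order with $\gamma W\ne W$. Let $g_0$ be the product of the conjugates of $g$ by lifts of the powers of $\gamma$. Then $x(g_0)\in V^\gamma=0$ for every $x$. The matrix $\Xi(g_0)$ commutes with $\gamma$, and it has trace 1, so it is not scalar. Hence $\Xi(g_0)=\beta+\beta'\gamma$ with $\beta'\ne0$, and $\xi(g_0)=\beta'\pr{e_1,\gamma e_1}\ne0$.
\end{proof}

\section{Local conditions for arbitrary signs}\label{sec:signs}

In this section $k=\F_2$. Then $Z=0$ and the local pairings are alternating. So $\Phi_v^{A_f}=2\varphi_v$ for an $\F_2$-valued quadratic form $\varphi_v$. By Lemma \ref{lem:Phi}, $\varphi_q(a,b)=ab+\xi_qa$, and
\begin{equation}\label{eq:phi}
\sum_{q\mid Q}a_q(x)\big(b_q(x)+\xi_q\big)=0\qquad\text{for all }x\in H(Q).
\end{equation}
In particular $(\xi_q)_q$ annihilates $a(\Sel(Q))$. By \eqref{eq:PT}, the set
\[
H_\xi(Q)=\{h\in H(Q):b_q(h)=\xi_q\text{ for all }q\mid Q\}
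\]
is a coset of $\Sel(Q)$.

\begin{definition}
Let $h\in H_\xi(Q)$, and let $J$ be a set of primes dividing $Q$. Let $\Sel(Q,J,h)$ be the space of $x\in H(Q)$ such that
\[
b_q(x)=0\quad(q\mid Q,\ q\notin J),\qquad a_q(x)=a_q(h)b_q(x)\quad(q\in J).
\]
Write $r(Q,J,h)$ for its dimension.
\end{definition}

\begin{lemma}\label{lem:parity}
We have $r(Q,J,h)\equiv r(Q)+\#J\pmod2$.
\end{lemma}

\begin{proof}
On $\bigoplus_{q\mid Q}H^1(\Q_q,V)$, consider the quadratic form
\[
\sum_q\big(\varphi_q+\pr{h,\cdot}_q\big)=\sum_qb_q\cdot\big(a_q+a_q(h)\big).
\]
By reciprocity, the image of $H(Q)$ is a maximal singular subspace. The conditions defining $\Sel(Q)$ and $\Sel(Q,J,h)$ give two more, and these meet in codimension $\#J$. Maximal singular subspaces fall into two families, and two of them lie in the same family exactly when they meet in even codimension. The lemma follows.
\end{proof}

\begin{prop}\label{prop:rigid}
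Suppose that $r(Q)=0$, and let $h$ be the unique element of $H_\xi(Q)$. If $A$ is obtained by level raising at $Q$ with sign $-1$ exactly at $J$, then $\Sel(A)=\Sel(Q,J,h)\otimes k_A$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:local}, we only have to compute $\cL_q(A)$ for $q\in J$.

Since $\Sel(Q)=0$, Lemma \ref{lem:obs} and induction on $j$ give a refinement $\mu$ that is invariant modulo 2. Let $y_1,y_2$ be the basis of Lemma \ref{lem:local}(2). Then
\[
0\equiv\mu(\tau y_2)-\mu(y_2)\equiv n_q\big(\pr{y_1,y_2}+n_q\mu(y_1)\big)\pmod2.
\]
The second factor is a unit, so $2\mid n_q$. Therefore $\cL_q(A)$ is spanned by a class $x$ with $b_q(x)=1$.

By \eqref{eq:PT}, there is $x'\in H(Q)$ with $b_q(x')=1$ and $b_{q'}(x')=0$ for all other $q'\mid Q$. The maps $\Phi_v^A$ are defined, and $\Phi^A_v(x')=0$ for every $v\ne q$ by Lemma \ref{lem:Phi}(2) and (3). Reciprocity gives $\Phi^A_q(x')=0$. Write $x=x'+(a,0)$ locally at $q$. Then $0=\Phi_q^A(x)=2a$ in $\cO_A/2\varpi$, so $a=0$ in $k_A$. Thus $x'$ spans $\cL_q(A)$.

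It remains to see that $a_q(x')=a_q(h)$. Both are equal to $\sum_{q'\mid Q}\xi_{q'}a_{q'}(x')$: the first by \eqref{eq:phi} applied to $x'$, and the second because $\sum_{q'\mid Q}\pr{h,x'}_{q'}=0$.
\end{proof}

\section{Linking numbers}\label{sec:link}

We return to general $k$. Let $S$ consist of the places dividing $2N\infty$ and finitely many primes that split completely in $L$. Put
\[
U=H^1(G_{\Q,S},V),\qquad H_S=\bigoplus_{v\in S}H^1(\Q_v,V),\qquad \cL_S=\bigoplus_{v\in S}\cL_v,
\]
and let $\pr{\ ,\ }_S$ be the sum of the local pairings. Only finitely many classes are unramified outside $2N$, and each of them outside $Z$ is nonzero at some prime that splits in $L$. We may therefore choose $S$ so that $\ker(U\to H_S)\subseteq Z$.

Let $\bar U$ and $\bar Z$ be the images of $U$ and $Z$ in $H_S$. Both $\bar U$ and $\cL_S$ are their own annihilators, and both contain $\bar Z$. By Corollary \ref{cor:Z}, the pairing is alternating on $\bar Z^\perp$. Choose an isotropic subspace $Y$ with $\bar Z^\perp=\bar U\oplus Y$. Then $Y$ is dual to $\bar U/\bar Z=U/Z$.

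The map $\sum_{v\in S}\Phi_v^{A_f}$ is additive on $Y$, so it equals $2\varphi$ there for an additive map $\varphi:Y\to k$. If $k=\F_2$, the space $\bar U$ is singular for $\sum_{v\in S}\varphi_v$. In that case we choose $Y$ singular as well, so that $\varphi=0$.

\begin{lemma}\label{lem:link}
For each $q\in\cP$ there is a class $x_q$, unramified outside $S\cup\{q\}$, such that $a_q(x_q)=1$ and its image $y_q\in H_S$ lies in $Y$. Put $\ell(q,q')=b_{q'}(x_q)$. Then for all $u\in U$,
\[
b_q(u)=\pr{u,y_q}_S,\qquad \ell(q,q')=\ell(q',q),\qquad \ell(q,q)=\xi_q+\varphi(y_q).
\]
\end{lemma}

\begin{proof}
The image of $H^1(G_{\Q,S\cup\{q\}},V)$ in $H_S\oplus H^1(\Q_q,V)$ is its own annihilator. If $a_q$ vanished on it, it would contain $(0,(0,1))$. This element would come from a class of $U$ that is trivial at $S$ and nonzero at $q$. Such a class lies in $Z$, and $Z$ vanishes at $q$, a contradiction. So some $x_q$ has $a_q(x_q)=1$.

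Reciprocity for $u\cup x_q$ gives the first formula. It shows that $y_q\in\bar Z^\perp$, so we can change $x_q$ by an element of $U$ to get $y_q\in Y$. Reciprocity for $x_q\cup x_{q'}$ gives the second formula. Lemma \ref{lem:Phi}(2) and (4) give the third.
\end{proof}

For $\beta\in k$, put $\psi(\beta)=(-1)^{\operatorname{Tr}_{k/\F_2}\beta}$. We call a quadratic character of $G_M$ \emph{special} if it has the form $\psi(b(x)+\beta\xi)$, with $x\in H^1(\Q,V)$ and $\beta\in k$. We view such characters as Hecke characters of $M$. For $D\in\cQ$, put
\[
\fd=\prod_{q\mid D}\fq,\qquad \chi_{\beta,D}=\psi\Big(\beta\sum_{q\mid D}b(x_q)\Big).
\]
For coprime $D,D'\in\cQ$, Lemma \ref{lem:link} gives $\chi_{\beta,D}(\fd')=\chi_{\beta,D'}(\fd)$.

\begin{lemma}\label{lem:nontriv}
If $x\notin Z$, then $\psi(b(x))$ is nontrivial on $G_L$. If $\beta\ne0$ and $q\mid D$, then $\chi_{\beta,D}$ is ramified at some prime above $q$.
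\end{lemma}

\begin{proof}
The module $V$ is irreducible over $\F_2[G]$ by Remark \ref{rem:group}. So $x(G_L)=V$ if $x\notin Z$. The values of $x_q$ on the inertia groups above $q$ include all the $ge_1$ with $g\in G$, and these span $V$ over $\F_2$. The other $x_{q'}$ are unramified at $q$.
\end{proof}

\section{Character sums}\label{sec:char}

Let $\alpha>0$ be the density of $\cP$. We use three classical estimates.

\smallskip
\noindent(A) We have $\#\cQ(X)\asymp X(\log X)^{\alpha-1}$ \cite{Se}. If $0\le F(q)\le C$, then by \cite[Theorem 01]{HT},
\[
\sum_{Q\in\cQ(X)}\prod_{q\mid Q}F(q)\ll_C\#\cQ(X)\exp\Big(\sum_{q\in\cP,\,q\le X}\frac{F(q)-1}q\Big).
\]

\noindent(B) Let $d=[M:\Q]$. A nontrivial ray class character $\chi$ of $M$ modulo $\mathfrak m$ satisfies $\sum_{N\fa\le y}\chi(\fa)\ll N\mathfrak m\cdot y^{1-1/d}$ \cite{La}.

\smallskip
\noindent(C) Let $\chi$ be special and nontrivial on $G_L$, with conductor of norm at most $(\log y)^C$. Then $\sum_{q\in\cP,\,q\le y}\chi(\fq)\ll_C y(\log y)^{-C}$.

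\smallskip
To see (C), note that every $q\in\cP$ has the same number of degree one primes of $M$ above it that are inert in $L$. The character $\chi$ takes the same value on all of them. Up to $O(\sqrt y)$, the sum is therefore a constant multiple of $\sum_{N\mathfrak p\le y}\chi(\mathfrak p)(1-\chi_{L/M}(\mathfrak p))$. Now apply the Siegel--Walfisz theorem for $M$ \cite{Mi}.

\begin{lemma}\label{lem:bilinear}
There are constants $\epsilon_0,C_0>0$ such that for all $\beta\ne0$, all $H,H'\ge2$, and all coefficients $c_D,c'_{D'}$ bounded by 1,
\[
\sum_{\substack{D\in\cQ(H),\ D'\in\cQ(H')\\(D,D')=1}}c_Dc'_{D'}\,\chi_{\beta,D}(\fd')\ll \frac{HH'(\log HH')^{C_0}}{\min(H,H')^{\epsilon_0}}.
\]
\end{lemma}

\begin{proof}
By symmetry, assume $H\le H'$. Regard $\chi_D=\chi_{\beta,D}$ as a character modulo $D\mathfrak m_S$, for a fixed modulus $\mathfrak m_S$ supported on $S$. This takes care of the coprimality condition. Fix a large integer $j$. By H\"older's inequality, the $j$-th power of the absolute value of the sum is at most
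\[
H^{j-1}\sum_D\Big|\sum_{D'}c'_{D'}\chi_D(\fd')\Big|^j
\le H^{j-1}\sum_{N\fa\le H'^j}\tau_j(\fa)\Big|\sum_Dc''_D\chi_D(\fa)\Big|,
\]
where $|c''_D|=1$ and $\tau_j$ is the $j$-fold divisor function. For $D_1\ne D_2$, the character $\chi_{D_1}\chi_{D_2}$ is nontrivial by Lemma \ref{lem:nontriv}. So (B) gives
\[
\sum_{N\fa\le H'^j}\Big|\sum_Dc''_D\chi_D(\fa)\Big|^2\ll HH'^j+H^{2+2d}H'^{j-j/d}\ll HH'^j,
\]
provided $j\ge d(2d+1)$. The Cauchy--Schwarz inequality now proves the lemma with $\epsilon_0=1/(2j)$.
\end{proof}

Let $\bV=k^n\times k^n$. Write its elements as $v=(a,c)$, and give it the symplectic form $[v,v']=a\cdot c'+a'\cdot c$. A subset is \emph{isotropic} if its elements are pairwise orthogonal.

\begin{definition}
A function $w:\bV\to\mathbb R$ is \emph{admissible} if $\sum_{v\in B}|w(v)|\le1$ for every isotropic subset $B$, and equality can hold only if $B$ is a Lagrangian subspace and $w(0)>0$.
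\end{definition}

\begin{prop}\label{prop:char}
Let $w$ be admissible. For $v\in\bV$, let $\theta_v$ be a special character unramified outside $S$. Then
\begin{multline*}
\sum_{Q\in\cQ(X)}\ \sum_{(v_q)\in\bV^{\omega(Q)}}\ \prod_{q\mid Q}w(v_q)\theta_{v_q}(\fq)\prod_{q<q'}\psi\big([v_q,v_{q'}]\ell(q,q')\big)\\
=\sum_\Lambda\sum_{Q\in\cQ(X)}\prod_{q\mid Q}\Omega_\Lambda(q)+o(\#\cQ(X)),
\end{multline*}
where $\Lambda$ runs over the Lagrangian subspaces of $\bV$, and $\Omega_\Lambda(q)=\sum_{v\in\Lambda}w(v)\theta_v(\fq)$.
\end{prop}

\begin{proof}
Let $D_v$ be the product of the primes with $v_q=v$. The left side is a sum over tuples $(D_v)$ with $\prod D_v\in\cQ(X)$, and $D_v$ and $D_{v'}$ interact through the factor $\chi_{[v,v'],D_v}(\fd_{v'})$. Put
\[
X_1=(\log X)^{C_1},\qquad X_2=\exp\big((\log X)^\epsilon\big),
\]
with $\epsilon$ small and $C_1$ large. Divide the sum into boundedly many parts by recording, for each $v$, whether $D_v>1$, whether $D_v>X_1$, and whether $D_v$ has a prime factor exceeding $X_2$. In a given part, let $B$ be the set of $v$ with the last property.

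Suppose first that $[v,v']\ne0$ for some $v'\in B$ and some $v$ with $D_v>1$. Fix such a $v'$. We claim that this part is $O(X(\log X)^{-2})$. Put $C_2=\#\bV+3$.

\emph{Case 1: some such $v$ has $D_v>X_1$.} Fix all variables except $D_v$ and $D_{v'}$. The size condition becomes $D_vD_{v'}\le X'$, where $X'$ is $X$ divided by the product of the fixed variables. Cut the range of $D_v$ into intervals $(H,(1+\Delta)H]$ with $\Delta=(\log X)^{-C_2-1}$, and replace the size condition by $D_{v'}\le X'/H$. The error is $O(\Delta X'\log X+\sqrt{X'})$, and we may assume $X'\ge X_1^2$. Lemma \ref{lem:bilinear} applies to each of the $O(\Delta^{-1}\log X)$ pieces, with both lengths at least $X_1$. For large $C_1$, the total is $O(X'(\log X)^{-C_2})$.

\emph{Case 2: every such $v$ has $D_v\le X_1$.} Fix everything except the largest prime factor $q'>X_2$ of $D_{v'}$, and define $X'$ as before. Then $q'$ runs over the primes of $\cP$ in an interval ending at $X'$, with $O(\log X)$ exceptions. The summand is a bounded constant times $\chi(\fq')$, where
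\[
\chi=\theta_{v'}\prod_v\chi_{[v,v'],D_v}.
\]
By Lemma \ref{lem:nontriv}, $\chi$ is ramified outside $S$, so it is nontrivial on $G_L$. Its conductor has norm at most a fixed power of $\log X_2$. Hence (C) again gives $O(X'(\log X)^{-C_2})$.

In both cases, summing over the fixed variables proves the claim.

In the remaining parts $B$ is isotropic. The terms in which all primes above $X_2$ are assigned to a given isotropic set that is not a Lagrangian subspace can be bounded by (A). Take $F(q)=\#\bV$ for $q\le X_2$ and $F(q)=1-\epsilon_1$ for $q>X_2$, where $\epsilon_1>0$ depends only on $w$. The bound is
\[
\#\cQ(X)\,(\log X)^{\alpha(\epsilon\#\bV-\epsilon_1(1-\epsilon))},
\]
which is $o(\#\cQ(X))$ for small $\epsilon$. Finally, if $B=\Lambda$ is Lagrangian, then $D_v=1$ for $v\notin\Lambda$ and all interactions are trivial. By the same bound, we may drop the requirement that every $v\in\Lambda$ receive a prime above $X_2$. The resulting sum is $\sum_Q\prod_{q\mid Q}\Omega_\Lambda(q)$.
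\end{proof}

\section{A mean value theorem}\label{sec:mean}

Let $w$ be admissible and let $\eta$ be a linear form on $k^n$. Put $P(a,c)=a\cdot c+\eta(c)$. For $x\in H(Q)^n$ we have vectors $a_q(x),b_q(x)\in k^n$. Define
\[
\Sigma_w(Q)=\sum_{x\in H(Q)^n}\ \prod_{q\mid Q}\ \sum_{c\in k^n}w(a_q(x),c)\,\psi\big(c\cdot b_q(x)+\eta(c)\xi_q\big).
\]

\begin{theorem}\label{thm:mean}
Suppose that $\eta=0$ or $k=\F_2$. Then the mean of $\Sigma_w(Q)$ over $\cQ(X)$ tends to
\[
\kappa^{\delta n}\cdot\#\Big\{\Lambda\subseteq\bV\text{ Lagrangian}:\ P|_\Lambda=0,\ \sum_{v\in\Lambda}w(v)=1\Big\}.
\]
\end{theorem}

\begin{proof}
An $n$-tuple of classes unramified outside $S$ and $Q$ is uniquely of the form $x=u+\sum_{q\mid Q}a_qx_q$, with $u\in U^n$ and $a_q\in k^n$. The indicator function of $x\in H(Q)^n$ is the mean of $\psi(\sum_i\pr{z_i,x_i}_S)$ over $z\in\cL_S^n$. Insert this and use Lemma \ref{lem:link}. We obtain
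\[
\sum_{Q\in\cQ(X)}\Sigma_w(Q)=(\#\cL_S)^{-n}\sum_{u,z}\psi\Big(\sum_i\pr{z_i,u_i}_S\Big)\,\mathcal S_{u,z}(X),
\]
where $\mathcal S_{u,z}(X)$ is the left side of Proposition \ref{prop:char} for
\[
\theta_v(\fq)=\psi\big(\pr{a\cdot z+c\cdot u,\,y_q}_S+(a\cdot c)\varphi(y_q)+P(v)\xi_q\big).
\]
Every character of $Y$ has the form $\psi(\pr{u',\cdot}_S)$ with $u'\in U$. So $\theta_v$ is the special character $\psi(b(u')+P(v)\xi)$ for some $u'\in U$, and the proposition applies.

\emph{The terms that survive.} Fix $u$, $z$ and $\Lambda$. The function $\Omega_\Lambda$ takes finitely many values, all in $[-1,1]$. By (A), its contribution is negligible if $|\Omega_\Lambda|<1$ on a set of positive density. We may therefore assume that $\sum_\Lambda|w|=1$. By admissibility, $w(0)>0$ and $w$ has no zero on $\Lambda$. Then $|\Omega_\Lambda(q)|=1$ prescribes the value of every $\theta_v(\fq)$ with $v\in\Lambda$. By (C), the contribution is negligible unless all these $\theta_v$ are trivial on $G_L$.

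Suppose that they are. Evaluating at the element $g_0$ of Lemma \ref{lem:g0} gives $\psi(P(v)\xi(g_0))=1$ on $\Lambda$. This forces $P|_\Lambda=0$: it is clear for $k=\F_2$, and for $\eta=0$ it follows from $P(\beta v)=\beta^2P(v)$. In both cases $(a\cdot c)\varphi$ now vanishes on $\Lambda$. By Lemma \ref{lem:nontriv}, the remaining condition is
\begin{equation}\label{eq:cond}
a\cdot z+c\cdot u\perp Y\qquad\text{for all }(a,c)\in\Lambda.
\end{equation}
Conversely, if $P|_\Lambda=0$ and \eqref{eq:cond} holds, then all the $\theta_v$ are trivial and $\Omega_\Lambda$ is the constant $\sum_\Lambda w$. The contribution is $\#\cQ(X)$ if this constant is 1, and negligible otherwise.

\emph{The sum over $u$ and $z$.} Everything depends only on $u$ modulo $Z$ and $z$ modulo $\bar Z$. Pass to the symplectic space $\bar Z^\perp/\bar Z=U'\oplus Y$, where $U'=U/Z$, and put $\cL'=\cL_S/\bar Z$. This produces the factor $\kappa^{\delta n}$. It remains to show that, whenever $P|_\Lambda=0$,
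\[
(\#\cL')^{-n}\sum_{u,z}\psi\Big(\sum_i\pr{z_i,u_i}_S\Big)=1.
\]
Here the sum is over $u\in U'^n$ and $z\in\cL'^n$ with $a\cdot z+c\cdot u\in Y$ for all $(a,c)\in\Lambda$.

This expression is invariant under $\mathrm{GL}_n(k)$, acting on $a$ and $u$ by $g$, and on $c$ and $z$ by ${}^tg^{-1}$. A Lagrangian is determined by its projection to the $a$-space together with the symmetric form $a\cdot c'$ on that projection. Putting this form in normal form splits $\Lambda$, and the sum, into blocks of four kinds.
\begin{itemize}
\item $n=1$, $\Lambda=\{a=0\}$. Then $u=0$ and $z$ is free, so the value is 1.
\item $n=1$, $\Lambda=\{c=0\}$. Then $z\in Y$ and $u$ is free. The sum over $u$ forces $z=0$, so the value is $\#U'/\#\cL'=1$.
\item $n=2$, $\Lambda=\{c=(a_2,a_1)\}$. Then $z_1+u_2$ and $z_2+u_1$ lie in $Y$, so $z$ determines $u$. Their pairing is zero, and it equals $\pr{z_1,u_1}_S+\pr{z_2,u_2}_S$. The value is 1.
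\item $n=1$, $\Lambda=\{a=c\}$. This occurs only if $\eta\ne0$, so $k=\F_2$. Then $z+u\in Y$, so $z$ determines $u$. All of $z$, $u$, $z+u$ are singular for $\sum_{v\in S}\varphi_v$, so $\pr{z,u}_S=0$. The value is 1.\qedhere
\end{itemize}
\end{proof}

\section{The distribution of Selmer ranks}\label{sec:dist}

Put $m_n=\prod_{i=0}^{n-1}(1+\kappa^i)$ and $m_n^*=\prod_{i=1}^n(1+2^i)$. The first number counts the maximal singular subspaces of a split quadratic space of dimension $2n$ over $k$. The second counts the Lagrangians of a symplectic space of dimension $2n$ over $\F_2$. The following inversion argument goes back to \cite{HB}.

\begin{lemma}\label{lem:invert}
Let $\nu(r)\ge0$ for $r\ge0$.
\begin{enumerate}
\item If $\sum_r\nu(r)\kappa^{nr}=m_n$ for all $n\ge0$, then $\nu=\pi_\kappa$.
\item The sum of $\pi^*(r)2^{nr}$ over either parity of $r$ is $m_n^*/2$. If $\sum_r\nu(r)2^{nr}=Cm^*_n$ for all $n\ge0$, then $\nu(r)=(C+(-1)^rC')\pi^*(r)$ for some constant $C'$.
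\end{enumerate}
\end{lemma}

\begin{proof}
Euler's identity says that
\[
\sum_{r\ge0}y^r\prod_{i=1}^r(\kappa^i-1)^{-1}=\prod_{i\ge1}(1+y\kappa^{-i}).
\]
Taking $y=\kappa^n$ gives the moments of $\pi_\kappa$. Taking $\kappa=2$ and $y=\pm2^{n+1}$ gives the first claim of (2).

For a finite set $R$ of nonnegative integers, put $\Psi_R(y)=\prod_{j\ge0,\,j\notin R}(1-y\kappa^{-j})$. Its $n$-th Taylor coefficient is $O_R(\kappa^{-n(n-1)/2-n\#R})$. We also have $m_n\ll\kappa^{n(n-1)/2}$ and $m^*_n\ll2^{n(n+1)/2}$. By absolute convergence, the moments determine $\sum_{r\in R}\nu(r)\Psi_R(\kappa^r)$ when $\#R=1$ in case (1), and when $\#R=2$ in case (2). This proves (1). For (2), choose $C'$ so that the formula holds at $r=0$, and take $R=\{0,r\}$.
\end{proof}

Below, all moments of the measures considered converge. So every pointwise limit along a subsequence has the limiting moments, and it suffices to identify such a limit.

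\subsection*{Proof of Theorems \ref{thm:split} and \ref{thm:general}}
By Lemma \ref{lem:local} and Corollary \ref{cor:Z}, every split variety has Selmer rank $r(Q)\ge\delta$. Take $\eta=0$ and the constant function $w=\kappa^{-n}$, which is admissible. Then $\Sigma_w(Q)=\kappa^{nr(Q)}$. By Theorem \ref{thm:mean}, its mean tends to $\kappa^{\delta n}m_n$. Now apply Lemma \ref{lem:invert}(1).\qed

\subsection*{Proof of Theorem \ref{thm:signs}}
The first assertions follow from Proposition \ref{prop:rigid} and Lemma \ref{lem:parity}. For the distribution, fix $i\in\{0,1\}$ and put
\[
\nu_X(r,r')=\frac1{\#\cQ(X)}\sum_{\substack{Q\in\cQ(X)\\r(Q)=r}}\frac{\#\{(J,h):\#J\equiv i\ (\mathrm{mod}\ 2),\ r(Q,J,h)=r'\}}{2^{\omega(Q)}},
\]
where $h$ runs over $H_\xi(Q)$. We claim that for all $t,t'\ge0$,
\begin{equation}\label{eq:joint}
\lim_{X\to\infty}\sum_{r,r'}\nu_X(r,r')2^{tr+t'r'}=m_t^*m_{t'}^*.
\end{equation}

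\emph{The weights.} We count tuples consisting of $h$, of $t$ elements of $\Sel(Q)$, and of $t'$ elements of $\Sel(Q,J,h)$. So take $n=1+t+t'$, give $h$ the index 0, and let $\eta(c)=c_0$. Write $\bV=\bV'\oplus\bV''$ and $v=(v',v'')$, where $\bV'$ corresponds to the first $1+t$ indices. Then $P=P'+P''$, with $P''=a''\cdot c''$. Both summands are split quadratic forms, since $a_0c_0+c_0=c_0(a_0+c_0)$.

The conditions at a prime $q\notin J$ are detected by the constant weight $w^+=2^{-n}$. At $q\in J$, the last $t'$ classes must satisfy $a''=0$ if $a_0=0$, and $a''=b''$ if $a_0=1$. These conditions are detected by
\[
w^-(v)=\begin{cases}2^{-1-t}&\text{if }a_0=0,\ v''=0,\\0&\text{if }a_0=0,\ v''\ne0,\\2^{-n}\psi(P''(v''))&\text{if }a_0=1.\end{cases}
\]
Hence, for $w=\frac12(w^+\pm w^-)$,
\[
\Sigma_w(Q)=2^{-\omega(Q)}\sum_{J,h}(\pm1)^{\#J}\,2^{t\,r(Q)+t'r(Q,J,h)}.
\]

Let $v_0\in\bV'$ be the vector with $[v_0,v]=a_0$ for all $v$. It has $P(v_0)=1$. For a Lagrangian $\Lambda$, put $K=\Lambda\cap\bV'\cap v_0^\perp$. Then
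\[
\sum_{v\in\Lambda}|w^-(v)|=2^{-1-t}\#K+2^{-n}\#(\Lambda\setminus v_0^\perp).
\]
If $v_0\in\Lambda$, the second term is zero and $\dim K\le t+1$. If $v_0\notin\Lambda$, the second term is $1/2$, and $\dim K\le t$ because $K+\F_2v_0$ is isotropic in $\bV'$. In both cases the sum is at most 1. It follows that both choices of $w$ are admissible. For the minus sign there is cancellation at $v=0$, so $\sum_\Lambda|w|<1$ for every $\Lambda$, and the mean of $\Sigma_w$ tends to 0.

\emph{Counting Lagrangians.} For the plus sign, we must count the $\Lambda$ with $P|_\Lambda=0$ and $\sum_\Lambda w^-=1$. Such a $\Lambda$ does not contain $v_0$, so it has $\dim K=t$.

Conversely, suppose that $P|_\Lambda=0$ and $\dim K=t$. Inside $\bV'$, the quotient $K^\perp/K$ is a hyperbolic plane, whose only nonsingular vector is $v_0$. If $v\in\Lambda$ has $a_0=1$, then $v'$ lies in $K^\perp$ and differs from $v_0$ modulo $K$. So $P'(v')=0$, and therefore $P''(v'')=0$. This gives $\sum_\Lambda w^-=1$.

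The possible spaces $K$ correspond to the Lagrangians of $(\bV'\cap v_0^\perp)/\F_2v_0$, so there are $m_t^*$ of them. Each lies in $m_{t'+1}=2m^*_{t'}$ maximal singular subspaces of $\bV$. By Theorem \ref{thm:mean}, the mean tends to $2m_t^*m_{t'}^*$. Combining the two signs proves \eqref{eq:joint}.

\emph{Inversion.} Let $\nu$ be a limit of the $\nu_X$ along a subsequence. Lemma \ref{lem:invert}(2), applied in the variable $r$, gives constants $C_{t'}$ with
\[
\sum_{r'}\nu(r,r')2^{t'r'}=\big(m^*_{t'}+(-1)^rC_{t'}\big)\pi^*(r).
\]
The class $h$ is unique when $r(Q)=0$. So Theorem \ref{thm:split} gives $\sum_{r'}\nu(0,r')=\pi_2(0)/2=\pi^*(0)$. Thus $C_0=0$, and the pairs with $r$ even have total mass $1/2$.

By Lemma \ref{lem:parity}, on the support of $\nu$ the number $r$ is even exactly when $r'\equiv i\pmod2$. Lemma \ref{lem:invert}(2), applied in the variable $r'$, now shows that $\sum_r\nu(r,r')=\pi^*(r')$. Consequently
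\[
\frac{m^*_{t'}+C_{t'}}2=\sum_{r\text{ even}}\sum_{r'}\nu(r,r')2^{t'r'}=\sum_{r'\equiv i}\pi^*(r')2^{t'r'}=\frac{m^*_{t'}}2,
\]
so every $C_{t'}$ vanishes. The function $\nu(0,\cdot)$ therefore has moments $\pi^*(0)m^*_{t'}$, and it vanishes unless $r'\equiv i$. A last application of Lemma \ref{lem:invert}(2) gives
\[
\nu(0,r')=2\pi^*(0)\pi^*(r')=\pi_2(0)\pi^*(r')\qquad\text{for }r'\equiv i.
\]
Sum over $i$ and divide by $\pi_2(0)$, the density of $\cQ_0$.\qed

\end{document}
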